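\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=$(\alph*)$, leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bim}{{\sf BiM}}
\newcommand{\cl}{{\sf Clopen}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{{*}{*}}}
\newcommand{\rvd}{{\bf R}_{\cV\circ\cD}}

\title{Quotients of rectangles and semidirect products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Boolean spaces with internal monoids (BiMs) do for arbitrary
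  languages what profinite monoids do for regular ones. Borlido and
  Gehrke extended to BiMs the Decomposition Theorem of Almeida and
  Weil for semidirect products. We give a short, self-contained proof
  of their theorem. It takes place in a semidirect product of two free
  monoids, where one identity shows that a certain Boolean algebra of
  unions of rectangles is closed under quotients. Dualizing this
  algebra yields the monoid, the biaction and its continuity all at
  once. The proof uses one hypothesis fewer than the original, and it
  avoids an intermediate construction on the \v Cech-Stone
  compactification which, as we show by an example, is not always
  possible.
\end{abstract}

\section{Introduction}

In the algebraic study of logic on words, a layer of quantifiers is
mirrored by a two-sided semidirect product of monoids;
see~\cite{TT}. For regular languages, the profinite form of this
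operation is described by the Decomposition Theorem of Almeida and
Weil~\cite{AW}. The logics that describe circuit classes also define
non-regular languages, and these call for more general
recognizers. Gehrke, Grigorieff and Pin~\cite{GGP} obtained such
recognizers from Stone duality, and Gehrke, Petri\c san and
Reggio~\cite{GPR16} recast them as \emph{Boolean spaces with internal
  monoids} (\bim{}s).

Semidirect products of \bim{}s were constructed for the existential
quantifier in~\cite{GPR16} and for quantifiers given by finite
commutative semirings in~\cite{GPR20}. The general case was taken up
by Borlido, Czarnetzki, Gehrke and Krebs~\cite{BCGK}, in connection
with the typed monoids that go back to~\cite{KLR}, and then by Borlido
and Gehrke~\cite{BG}. The main result of the last paper,
\cite[Theorem~6.9]{BG}, starts from an arbitrary lp-variety~$\cV$,
which stands for the quantifiers, and a Boolean algebra~$\cD$, which
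stands for the formulas to be quantified. It exhibits a \bim{}, with a
semidirect product as its monoid and a product as its space, that
recognizes through a canonical homomorphism exactly the resulting
algebra of languages $\cV\circ\cD$.\footnote{Statement numbers, and our
  comments on~\cite{BG}, refer to the arXiv version.}

The difficulty is to show that this object is a \bim{}. In~\cite{BG}
the biaction is first defined by explicit formulas on a non-compact
space, and the action laws are verified. It is then extended to a
compact space, by comparing the \v Cech-Stone and Banaschewski
compactifications, and pushed down to a quotient. Finally the monoid
of that quotient is identified.

We do none of these steps. We work in the semidirect product of two
\emph{free} monoids, which involves no topology and needs no check of
well-definedness, and we compute there the quotient of a rectangle by
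an element. The answer, formula~\eqref{eq:key}, is a finite union of
rectangles. Everything else follows from the general passage from
Boolean algebras closed under quotients to \bim{}s.

That passage is due to~\cite{GGP} and~\cite[Section~3]{GPR16}, and we
reprove it. Two other ingredients are also known. Replacing each
position of a word by a letter from a finite alphabet is the idea of
the substitution and block product principles~\cite{TT,BG}. A
computation like~\eqref{eq:key} is made in~\cite[Lemma~6.3]{BG} for
products of a fixed number of clopen sets. What we add is to make this
computation for all languages of~$\cV$, and to make it before passing
to any quotient monoid or dual space, so that it carries the whole
proof.

Section~\ref{sec:prelim} fixes the terminology, and
Section~\ref{sec:recognition} recalls how \bim{}s arise from closure
under quotients. The theorem is proved in
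Section~\ref{sec:semidirect} (Theorem~\ref{t:main}), using no result
of~\cite{BG}. Section~\ref{sec:examples} is not needed for the
proof. It shows that the extension step of~\cite{BG} can fail, and
gives a substitute for the intermediate \bim{} used there.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stone duality}

We use only the basic facts of Stone duality~\cite{J}. Let $\cB$ be a
Boolean algebra of subsets of a set~$S$. Its ultrafilters form a
Boolean space~$X_\cB$, and
$L\mapsto\widehat L=\{x\in X_\cB\mid L\in x\}$ is an isomorphism from
$\cB$ onto the algebra $\cl(X_\cB)$ of clopen sets. The
\emph{canonical map} $S\to X_\cB$ sends $s$ to
$\{L\in\cB\mid s\in L\}$. Its image is dense, and the preimage
of~$\widehat L$ under it is~$L$. If $X$ is a Boolean space, every
endomorphism of $\cl(X)$ is $f^{-1}$ for a continuous $f\colon X\to
X$. By compactness, the clopen subsets of a product of two Boolean
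spaces are the finite unions of clopen rectangles.

\subsection{Quotients, biactions and semidirect products}

The \emph{quotients} of a subset $F$ of a monoid $P$ by $p\in P$ are
$p^{-1}F=\{r\mid pr\in F\}$ and $Fp^{-1}=\{r\mid rp\in F\}$. Both
operations preserve unions and complements.

A \emph{biaction} of a monoid $M$ on a set $S$ is a pair of commuting
left and right actions, written $m\cdot s\cdot m'$. When $S$ is a
monoid and each map $s\mapsto m\cdot s\cdot m'$ is an endomorphism, we
speak of a \emph{monoid biaction}. The \emph{semidirect product}
$S\sd M$ is then the monoid on $S\times M$ with multiplication
\[
  (s,m)(s',m')=\big((s\cdot m')(m\cdot s'),\ mm'\big).
\]

\subsection{lp-varieties and profinite alphabets}

For a map $f\colon B\to B'$, we write $f^*\colon B^*\to B'^*$ for its
letter-by-letter extension, and $\eps$ denotes the empty word. An
\emph{lp-variety} $\cV$ provides, for each finite set~$B$, a Boolean
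subalgebra $\cV(B)\subseteq\cP(B^*)$ closed under quotients, in such a
way that $(f^*)^{-1}$ maps $\cV(B')$ into $\cV(B)$ for every
$f\colon B\to B'$. For a Boolean space~$Y$, put
\[
  \cV(Y)=\{(q^*)^{-1}(K)\mid B\text{ finite and discrete},\
  q\colon Y\to B\text{ continuous},\ K\in\cV(B)\}.
\]
This is a Boolean subalgebra of $\cP(Y^*)$, because any two such maps
$q,q'$ factor through $(q,q')\colon Y\to B\times B'$. Since $B$ may be
replaced by the image of~$q$, we get the same algebra if $q$ is
required to be onto, as it is in~\cite{BG}.

\subsection{Marked words}

Let $A$ be a finite alphabet. We identify $a\in A$ with
$(a,0)\in A\times2$, and call $\bar a=(a,1)$ a \emph{marked letter}.
Let $E\subseteq(A\times2)^*$ be the set of words with exactly one
marked letter (it is denoted $A^*\otimes\mathbb N$ in~\cite{BG}). For
$w\in A^*$ and $0\le i<|w|$, marking position $i$ of $w$ gives a word
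$w^{(i)}\in E$.

We shall treat $E$ as an alphabet in its own right, and write the
elements of the free monoid $E^*$ as lists
$\langle e_1,\dots,e_k\rangle$. As $A^*EA^*\subseteq E$, there is a
monoid biaction of $A^*$ on $E^*$ given by
\[
  u\cdot\langle e_1,\dots,e_k\rangle\cdot v
  =\langle ue_1v,\dots,ue_kv\rangle .
\]

\section{Recognition and closure under quotients}\label{sec:recognition}

\begin{definition}[\cite{GPR16,BG}]
  A \bim{} $(N,\iota,X)$ consists of a monoid $N$, a Boolean
  space~$X$, and an injection $\iota\colon N\to X$ with dense image,
  such that the left and right multiplications of $N$ extend
  along~$\iota$ to a biaction of $N$ on $X$ by continuous maps. The
  languages it \emph{recognizes via} a homomorphism
  $h\colon A^*\to N$ are the sets $(\iota\circ h)^{-1}(C)$ with
  $C\in\cl(X)$.
\end{definition}

By density, the biaction is determined by the triple. The next lemma
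is the construction of~\cite[Section~3]{GPR16}, with an arbitrary
monoid in place of~$A^*$.

\begin{lemma}\label{l:bim}
  Let $\varphi\colon P\to X$ be a map with dense image from a monoid
  to a Boolean space. Suppose that
  $\cF=\{\varphi^{-1}(C)\mid C\in\cl(X)\}$ is closed under
  quotients. Then $\varphi(p)\varphi(r)=\varphi(pr)$ defines a monoid
  structure on $N=\varphi[P]$, and the inclusion
  $\iota\colon N\to X$ makes $(N,\iota,X)$ a \bim{}.
\end{lemma}

\begin{proof}
  By density, $\varphi^{-1}\colon\cl(X)\to\cF$ is an isomorphism. For
  $p\in P$, the endomorphism $F\mapsto p^{-1}F$ of $\cF$ is therefore
  dual to a continuous map $\lambda_p\colon X\to X$. This means that
  $\lambda_p(\varphi(r))\in C\iff\varphi(pr)\in C$ for all $r\in P$
  and all clopen~$C$. Right quotients give continuous maps $\rho_r$ in
  the same way. As clopen sets separate points,
  \[
    \lambda_p(\varphi(r))=\varphi(pr)=\rho_r(\varphi(p)).
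  \]
  Hence $\varphi(pr)$ depends only on $\varphi(p)$ and $\varphi(r)$,
  so $N$ is a quotient monoid of~$P$. The maps $\lambda_p$ and
  $\rho_p$ extend the two multiplications by~$\varphi(p)$. Continuous
  self-maps of $X$ that agree on $N$ are equal. Thus $\lambda_p$ and
  $\rho_p$ depend only on $\varphi(p)$, and the biaction laws, which
  hold on~$N$, hold on~$X$.
\end{proof}

\section{Semidirect products}\label{sec:semidirect}

Fix an lp-variety $\cV$, a finite alphabet $A$, and a Boolean
subalgebra $\cD\subseteq\cP((A\times2)^*)$ closed under quotients. Put
\[
  \cD_0=\{G\cap A^*\mid G\in\cD\}
  \qquad\text{and}\qquad
  \cD_1=\{G\cap E\mid G\in\cD\}.
\]
These are Boolean algebras of subsets of $A^*$ and of~$E$. We name
three dual spaces and their canonical maps:
\[
  \pi_0\colon A^*\to X=X_{\cD_0},\qquad
  \pi_1\colon E\to Y=X_{\cD_1},\qquad
  \eta\colon Y^*\to Z=X_{\cV(Y)}.
\]
Let $M=\pi_0[A^*]$ and $T=\pi_1[E]$, and let
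$\theta=\eta\circ\pi_1^*\colon E^*\to Z$. The image of $\theta$ is
$\eta[T^*]$.

\begin{definition}[\cite{BG}]
  Define $\tau\colon A^*\to Y^*$ by
  $\tau(w)=\pi_1(w^{(0)})\cdots\pi_1(w^{(|w|-1)})$. Then $\cV\circ\cD$
  is the lattice of languages generated by $\cD_0$ and the sets
  $\tau^{-1}(H)$ with $H\in\cV(Y)$.
\end{definition}

We shall apply Lemma~\ref{l:bim} to the monoid $P=E^*\sd A^*$ and the
map
\[
  \varphi\colon P\to Z\times X,\qquad (s,u)\mapsto(\theta(s),\pi_0(u)).
\]
To describe the preimages of clopen sets, call a map $c\colon E\to B$
a \emph{colouring} if $B$ is finite and every fibre of $c$ belongs
to~$\cD_1$. For $K\in\cV(B)$, write
\[
  [c,K]=\{s\in E^*\mid c^*(s)\in K\}.
\]
A \emph{basic rectangle} is a set $[c,K]\times L\subseteq P$ with
$L\in\cD_0$. Let $\cF$ be the family of finite unions of basic
rectangles.

\begin{lemma}\label{l:dense}
  The map $\varphi$ has dense image, and
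  $\cF=\{\varphi^{-1}(C)\mid C\in\cl(Z\times X)\}$.
\end{lemma}

\begin{proof}
  Since $\pi_1^{-1}\colon\cl(Y)\to\cD_1$ is an isomorphism, the
  colourings are exactly the maps $q\circ\pi_1$ with $q\colon Y\to B$
  continuous and $B$ finite. The clopen subsets of $Z$ are the sets
  $\widehat H$ with $H=(q^*)^{-1}(K)$ and $K\in\cV(B)$. For such an
  $H$ and for $L\in\cD_0$,
  \[
    \varphi^{-1}(\widehat H\times\widehat L)=[q\circ\pi_1,K]\times L.
  \]
  Taking finite unions gives the description of~$\cF$. If
  $\widehat H\times\widehat L$ is non-empty, pick
  $y_1\cdots y_k\in H$ and $u\in L$. As $T$ is dense in $Y$, there are
  $e_i\in E$ with $q(\pi_1(e_i))=q(y_i)$. Then
  $\varphi(\langle e_1,\dots,e_k\rangle,u)\in\widehat H\times\widehat L$,
  which proves density.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{l:key}
  The family $\cF$ is closed under quotients in $P$.
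\end{lemma}

\begin{proof}
  It suffices to treat a basic rectangle $[c,K]\times L$, with
  $c\colon E\to B$. Let $(s,u)\in P$, where
  $s=\langle e_1,\dots,e_k\rangle$. Define $c_u\colon E\to B$ by
  $c_u(e)=c(ue)$, and for each $b=b_1\cdots b_k\in B^k$ let
  \[
    L_b=\{v\in A^*\mid c^*(s\cdot v)=b\}.
  \]
  The product $(s,u)(s',v)=((s\cdot v)(u\cdot s'),uv)$ belongs to
  $[c,K]\times L$ if and only if $c^*(s\cdot v)\,c_u^*(s')\in K$ and
  $uv\in L$. Splitting according to the value $b\in B^k$ of
  $c^*(s\cdot v)$, we obtain
  \begin{equation}\label{eq:key}
    (s,u)^{-1}\big([c,K]\times L\big)
    =\bigcup_{b\in B^k}[c_u,\,b^{-1}K]\times(L_b\cap u^{-1}L).
  \end{equation}
  The union is finite, and we check that its terms are basic
  rectangles. First, $b^{-1}K\in\cV(B)$. Next, write $L=G\cap A^*$ and
  $c^{-1}(j)=G_j\cap E$ for $j\in B$, with $G,G_j\in\cD$. Then
  \[
    c_u^{-1}(j)=u^{-1}G_j\cap E,\qquad
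    L_b\cap u^{-1}L=
    \Big(u^{-1}G\cap\bigcap_{i=1}^k e_i^{-1}G_{b_i}\Big)\cap A^*.
  \]
  Since $\cD$ is closed under quotients, $c_u$ is a colouring and
  $L_b\cap u^{-1}L\in\cD_0$. Right quotients are symmetric: use
  $e\mapsto c(eu)$, $Kb^{-1}$, $\{v\mid c^*(v\cdot s)=b\}$ and
  $Lu^{-1}$ in place of $c_u$, $b^{-1}K$, $L_b$ and $u^{-1}L$.
\end{proof}

We can now prove the theorem of Borlido and Gehrke, including the
existence of the \bim{} that it refers to.

\begin{theorem}\label{t:main}
  Let $\cV$ be an lp-variety and let $\cD\subseteq\cP((A\times2)^*)$
  be a Boolean subalgebra closed under quotients.
  \begin{enumerate}
  \item For $u,v\in A^*$ and $s,s'\in E^*$, the rules
    \[
      \pi_0(u)\pi_0(v)=\pi_0(uv),\qquad
      \theta(s)\theta(s')=\theta(ss'),\qquad
      \pi_0(u)\cdot\theta(s)\cdot\pi_0(v)=\theta(u\cdot s\cdot v)
    \]
    define monoid structures on $M$ and $\eta[T^*]$, and a monoid
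    biaction of $M$ on $\eta[T^*]$.
  \item With $\iota$ the inclusion,
    $\rvd=(\eta[T^*]\sd M,\ \iota,\ X_{\cV(X_{\cD_1})}\times X_{\cD_0})$
    is a \bim{}.
  \item Let $h\colon A^*\to\eta[T^*]\sd M$ be the homomorphism with
    $h(a)=(\eta(\pi_1(\bar a)),\pi_0(a))$ for $a\in A$. The languages
    recognized by $\rvd$ via $h$ are exactly those of $\cV\circ\cD$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Lemmas~\ref{l:dense} and~\ref{l:key}, Lemma~\ref{l:bim} applies
  to~$\varphi$. So $N=\varphi[P]=\eta[T^*]\times M$ is a monoid,
  $\varphi\colon P\to N$ is a homomorphism, and $(N,\iota,Z\times X)$
  is a \bim{}.

  $(a)$ In $P$ we have
  \[
    (\eps,u)(\eps,v)=(\eps,uv),\qquad
    (s,\eps)(s',\eps)=(ss',\eps),\qquad
    (\eps,u)(s,\eps)(\eps,v)=(u\cdot s\cdot v,\,uv).
  \]
  Applying the homomorphism $\varphi$ shows that $\pi_0(uv)$,
  $\theta(ss')$ and $\theta(u\cdot s\cdot v)$ depend only on
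  $\pi_0(u)$, $\pi_0(v)$, $\theta(s)$ and $\theta(s')$. So the three
  rules are well defined. The monoid and biaction laws are inherited
  from $A^*$ and $E^*$ through the surjections $\pi_0$ and~$\theta$.

  $(b)$ By the three rules, $\varphi$ is also a homomorphism from
  $E^*\sd A^*$ onto $\eta[T^*]\sd M$. As $\varphi$ is onto, this
  multiplication coincides with that of~$N$.

  $(c)$ Let $\sigma(w)=\langle w^{(0)},\dots,w^{(|w|-1)}\rangle$. The
  positions of $uv$ are those of $u$ followed by those of~$v$, so
  $\sigma(uv)=(\sigma(u)\cdot v)(u\cdot\sigma(v))$. Thus
  $\delta(w)=(\sigma(w),w)$ defines a homomorphism
  $\delta\colon A^*\to P$. The homomorphisms $h$ and
  $\varphi\circ\delta$ agree on letters, so
  $h(w)=\varphi(\delta(w))=(\eta(\tau(w)),\pi_0(w))$ for all~$w$.
  Therefore
  \[
    h^{-1}(\widehat H\times\widehat L)=\tau^{-1}(H)\cap L
    \qquad(H\in\cV(Y),\ L\in\cD_0),
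  \]
  and the recognized languages are the finite unions of these
  sets. The sets $\tau^{-1}(H)$ form a Boolean algebra, and so do the
  sets~$L$. Hence these finite unions make up the lattice they
  generate, which is $\cV\circ\cD$.
\end{proof}

\begin{corollary}[{\cite[Corollary~6.10]{BG}}]
  The lattice $\cV\circ\cD$ is a Boolean algebra closed under
  quotients.
\end{corollary}

\begin{proof}
  It equals $\{\delta^{-1}(F)\mid F\in\cF\}$, where $\delta$ is a
  homomorphism and $\cF$ is a Boolean algebra closed under quotients.
\end{proof}

\begin{remark}
  In~\cite{BG} it is also assumed that $\cD$ is generated by
  $\cD_0\cup\cD_1$, which we did not need. There, $X$ and $Y$ are
  viewed as closed subspaces of $X_\cD$, and $\pi_0$ and $\pi_1$ as
  restrictions of one map~$\pi$. The operations in~$(a)$ are those
  of~\cite[Lemma~6.7]{BG}, so $\rvd$ is the same \bim{}.

  Its biaction can be read off from~\eqref{eq:key}. View the points of
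  $Z$ as ultrafilters on the algebra of sets $[c,K]$, and let
  $\varphi(s,u)\cdot(z,x)=(z',x')$. For a given colouring $c$, the
  sets $L_b$ partition $A^*$, so $L_b\in x$ for exactly one~$b$. For
  this~$b$,
  \[
    [c,K]\in z'\iff[c_u,b^{-1}K]\in z,
    \qquad\text{and}\qquad
    L\in x'\iff u^{-1}L\in x.
  \]
\end{remark}

\section{Examples}\label{sec:examples}

In~\cite[Propositions~6.4 and~6.8]{BG}, $\rvd$ is obtained as a
quotient of a \bim{} with monoid $T^*\sd M$ and space
$\beta(Y^*)\times X$. Here $Y^*$ is the topological sum of the
spaces~$Y^n$, and $\beta$ is the \v Cech-Stone compactification. Our
first example shows that this \bim{} need not exist, and the second
provides a replacement.

\subsection{The \v Cech-Stone compactification}

Let $A=\{a\}$, and let $\cD$ be generated by all subsets of $A^*$ and
all subsets of~$E$. A language belongs to $\cD$ exactly when it
contains, or is disjoint from, the ideal of words with at least two
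marked letters. So $\cD$ is closed under quotients and satisfies the
hypotheses of~\cite{BG}. We may identify $M$ with $A^*$ and $T$
with~$E$, and their points are isolated in $X$ and in~$Y$. Hence
\[
  C=\bigcup_{n\ge0}\{\bar aa^n\}\times Y^n
\]
is clopen in $Y^*$, and so it is the trace of a clopen set
$\overline C\subseteq\beta(Y^*)$.

Left multiplication by $(\langle\bar a\rangle,\eps)$ in $T^*\sd M$
sends $(s,a^n)$ to $(\langle\bar aa^n\rangle s,\,a^n)$. The first
coordinate of this pair is in $C$ if and only if $|s|=n$. Suppose that
this multiplication had a continuous extension to
$\beta(Y^*)\times X$. The preimage of $\overline C\times X$ would be
clopen, hence a finite union of rectangles. Its trace
\[
  \{(s,a^n)\in T^*\times M\mid |s|=n\}
\]
would then also be a finite union of rectangles. This is impossible,
since a rectangle contained in this set involves at most one value
of~$n$.

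Thus \cite[Proposition~6.4]{BG} fails for this~$\cD$. The cause
is~\cite[Corollary~3.7]{BG}, which identifies $\beta(Y^*)\times X$
with the dual space of $\cl(Y^*\times X)$. By the same argument, the
clopen set $\bigcup_nY^n\times\{a^n\}$ is not the trace of a clopen
subset of $\beta(Y^*)\times X$. Such failures of $\beta$ to preserve
products are classical~\cite{G}. The problem does not arise in
Lemma~\ref{l:key}, because a language of $\cV(Y)$ uses a single finite
colouring for words of all lengths.

\subsection{The full lp-variety}

Let $\cD$ be arbitrary again, and let $\cU$ be the lp-variety with
$\cU(B)=\cP(B^*)$. Finitely many points of $Y$ can always be separated
by a continuous map to a finite set, so the canonical map
$Y^*\to X_{\cU(Y)}$ is injective. Theorem~\ref{t:main} therefore gives
a \bim{}
\[
  {\bf R}_{\cU\circ\cD}=(T^*\sd M,\ \iota,\ X_{\cU(Y)}\times X).
\]
For any lp-variety $\cV$, the inclusion $\cV(Y)\subseteq\cU(Y)$ is
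dual to a continuous surjection $g\colon X_{\cU(Y)}\to X_{\cV(Y)}$
that commutes with the canonical maps. So the homomorphisms $\varphi$
attached to $\cU$ and to $\cV$ satisfy
$(g\times\mathrm{id})\circ\varphi_\cU=\varphi_\cV$. It follows that
$g\times\mathrm{id}$ restricts to a homomorphism from $T^*\sd M$ onto
$\eta[T^*]\sd M$, that is, $\rvd$ is a quotient of
${\bf R}_{\cU\circ\cD}$. In other words, \cite[Proposition~6.8]{BG}
holds once $\beta(Y^*)$ is replaced by $X_{\cU(Y)}$.

\end{document}
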